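# A short proof of the Dupuis–Wu bias and variance bounds for metastable diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dupuis and Wu bounded the bias and the variance of time averages of a metastable small noise diffusion in terms of quasipotentials. We give a short proof of both bounds, starting from the finite-time large deviation principle. One estimate on expected occupation times yields the mixing time, the bias and the variance. No regeneration, renewal theory or limit law for exit times is needed. The bounds obtained are slightly stronger than the original ones, and they show that the original variance exponent is not always sharp, contrary to a conjecture of Dupuis and Wu.

## 1. Setting and results

### 1.1 Hypotheses

Let $X=X^\varepsilon$ be the small noise diffusion
$$dX_t=b(X_t)\,dt+\sqrt\varepsilon\,\sigma(X_t)\,dW_t$$
on a compact connected manifold $M$, in the sense of [DW, §3] and [FW, Ch. 6]. The coefficients are $C^1$, and $a=\sigma\sigma'$ is positive definite on tangent spaces. In local coordinates the generator is $\frac\varepsilon2\sum a^{ik}\partial_i\partial_k+\sum b_\varepsilon^i\partial_i$, where $b_\varepsilon\to b$ uniformly. Write $P_t$ for the transition kernel and $\mu$ for the invariant law.

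The action of an absolutely continuous path is
$$I_T(\phi)=\frac12\int_0^T\big\langle\dot\phi-b(\phi),\,a(\phi)^{-1}(\dot\phi-b(\phi))\big\rangle\,dt ,$$
and other paths have infinite action. The quasipotential $V(x,y)$ is the infimum of the action over paths from $x$ to $y$ of any duration. Put $V(x,F)=\inf_{y\in F}V(x,y)$.

A shortest path from $x$ to $y$, run at unit speed, has action at most $\kappa\operatorname{dist}(x,y)$ for a constant $\kappa$. Since $V$ satisfies the triangle inequality, it is bounded and continuous.

**(H1)** The large deviation principle holds with rate $I_T$, uniformly in the starting point. We use it in the following form. The sets $\{I_T\le s\}\subset C([0,T];M)$ are compact. For closed $\Phi\subset C([0,T];M)$,
$$\limsup_{\varepsilon\to0}\ \varepsilon\log\sup_x\mathbb P_x(X\in\Phi)\le-\inf_\Phi I_T. \tag{1}$$
For $\delta,\gamma,s>0$ and small $\varepsilon$, every $\phi$ with $I_T(\phi)\le s$ satisfies
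$$\mathbb P_{\phi_0}\Big(\max_{t\le T}\operatorname{dist}(X_t,\phi_t)<\delta\Big)\ge e^{-(I_T(\phi)+\gamma)/\varepsilon}. \tag{2}$$

**(H2)** Every solution of $\dot x=b(x)$ converges to one of finitely many equilibria $O_j$, $j\in L=\{1,\dots,l\}$, where $l\ge2$.

Put $V_{ij}=V(O_i,O_j)$. For nonempty $K\subset L$, let $\mathcal G(K)$ be the set of directed graphs on $L$ with no cycles, one arrow out of each point of $L\setminus K$, and no arrow out of $K$. Define
$$W(K)=\min_{\Gamma\in\mathcal G(K)}\sum_{(i\to j)\in\Gamma}V_{ij}.$$
We omit braces, so $W(j)$ and $W(1,j)$ are the quantities $W(O_j)$ and $W(O_1\cup O_j)$ of [DW].

**(H3)** The point $O_1$ is stable, meaning that $V(O_1,y)>0$ for $y\neq O_1$. Also $W(j)>W(1)$ for $j\ne1$.

These hypotheses are contained in the standing assumptions of [DW, §3]. Their additional assumption on the eigenvalues of the linearized drift is not needed here.

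### 1.2 The theorem of Dupuis and Wu

Set
$$u_j=W(j)-W(1),\qquad d_j=W(1)-W(1,j),\qquad w=\max_{j\ne1}d_j,\qquad h=\min_{j\ne1}V_{1j}.$$
Thus $u_1=d_1=0$. Deleting the arrow out of $j$ from a graph in $\mathcal G(1)$ shows that $d_j\ge0$.

Fix a continuous $f:M\to\mathbb R$ and a nonempty compact $A\subset M$. Let
$$g=e^{-f/\varepsilon}1_A,\qquad \bar g_T=\frac1T\int_0^Tg(X_t)\,dt,$$
and define
$$\alpha_j=\min_A\,[f+V(O_j,\cdot)],\qquad \beta_j=\min_A\,[2f+V(O_j,\cdot)],\qquad m=\min_j(\alpha_j+u_j).$$
In this notation the variance exponents of [DW] are
$$R^{(1)}_j=\beta_j+u_j,\qquad R^{(2)}_j=\begin{cases}2\alpha_1-h,&j=1,\\ 2\alpha_j+u_j-d_j,&j\neq1,\end{cases}\qquad R^{(3)}_j=2\alpha_j+2u_j-w .$$
Let $R_{\rm DW}$ be the minimum of all these numbers, with the $R^{(3)}_j$ omitted when $h>w$.

**Theorem A** ([DW, Theorems 4.3 and 4.5]). *Let $T=e^{c/\varepsilon}$ with $c>h\vee w$. Let $\lambda^\varepsilon$ be the invariant law of the chain of returns to the sphere $\partial B_\delta(O_1)$ after visits to the $\delta$-neighborhoods of the other equilibria. For every $\eta>0$ and all sufficiently small $\delta$,*
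$$\liminf_{\varepsilon\to0}-\varepsilon\log\big|\mathbb E_{\lambda^\varepsilon}\bar g_T-\mu(g)\big|\ge m+c-(h\vee w)-\eta,$$
$$\liminf_{\varepsilon\to0}-\varepsilon\log\big(T\operatorname{Var}_{\lambda^\varepsilon}\bar g_T\big)\ge R_{\rm DW}-\eta .$$

The theorem is applied to Monte Carlo methods in [DW2]. To my knowledge, its only previous proof is the original one, which takes up Sections 6–10 and the appendix of [DW].

That proof splits the path into regenerative cycles and estimates two moments of the integral over a cycle. Building on Day's work [Da], it proves an exponential limit law and uniform tail bounds for the cycle length. It then controls the number of cycles by Chernoff and Berry–Esseen bounds. When $h\le w$ it needs a second construction, with randomized "multicycles".

### 1.3 What is new

Put
$$R=\min_{j\in L}\ \min\{\,\beta_j+u_j,\ \ 2\alpha_j+u_j-d_j,\ \ 2\alpha_j+2u_j-w\,\}.$$

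**Theorem B.** *Assume (H1)–(H3). For every $\eta>0$ there are a neighborhood $N$ of $O_1$ and $\varepsilon_0>0$ such that*
$$\big|\mathbb E_\nu\bar g_T-\mu(g)\big|\le \frac1T\,e^{-(m-w-\eta)/\varepsilon},\qquad T\operatorname{Var}_\nu\bar g_T\le e^{-(R-\eta)/\varepsilon}$$
*for all $\varepsilon<\varepsilon_0$, all $T\ge1$, and all initial laws $\nu$ concentrated on $N$.*

**Theorem B implies Theorem A.** For small $\delta$, the law $\lambda^\varepsilon$ is concentrated on $N$. The bias bound follows because $w\le h\vee w$.

For the variance we check that $R\ge R_{\rm DW}$. The middle term of $R$ for $j=1$ is $2\alpha_1\ge R_1^{(2)}$. Every other term of $R$ occurs in $R_{\rm DW}$, except for the $R^{(3)}_j$ when $h>w$. In that case $R_1^{(3)}>R_1^{(2)}$, and for $j\ne1$,
$$R_j^{(3)}-R_j^{(2)}=W(j)-W(1,j)-w\ge h-w>0 .$$
Here we used that deleting the arrow out of $1$ from a graph in $\mathcal G(j)$ leaves a graph in $\mathcal G(1,j)$. ∎

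The main contribution is the proof of Theorem B. It treats the cases $h>w$ and $h\le w$ together, and it covers dimension one, whose details are omitted in [DW]. The statement is also uniform in $T$ and $\nu$, and $h$ no longer appears in it.

The last point has a consequence. At the end of [DW, §4] it is conjectured that $R_{\rm DW}$ is the exact variance exponent whenever $A$ is the closure of its interior.

**Corollary.** *The conjecture fails for every system with $h>w$, such as an asymmetric double well.*

*Proof.* Take $f=0$ and let $A$ be a small closed ball around $O_1$. Then $R_{\rm DW}\le R_1^{(2)}=-h$. But $\alpha_j,\beta_j,u_j\ge0$ and $d_j\le w$, so $R\ge-w>-h$. ∎

### 1.4 Tools and credit

Apart from (H1) and basic facts about diffusions, we use two classical results. Neither involves a small parameter.

**Matrix-tree theorem** (see [PT, Theorems 1.1 and 1.2]). Let $Q=(q_{ij})$ be a stochastic matrix on $L$ with positive off-diagonal entries, and put
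$$Z(K)=\sum_{\Gamma\in\mathcal G(K)}\ \prod_{(i\to j)\in\Gamma}q_{ij}.$$
Then $Z(K)$ is the determinant of $\mathrm{Id}-Q$ with the rows and columns in $K$ deleted. Moreover, $\sum_iZ(i)q_{ij}=Z(j)$.

**Parabolic Harnack inequality** [KS]. Let $\psi\ge0$ be a classical solution of
$$\partial_s\psi=\tfrac12\sum\tilde a^{ik}\partial_i\partial_k\psi+\sum\tilde b^i\partial_i\psi\quad\text{on }(s_0-1,s_0+2)\times\{|z-z_0|<2\}.$$
Suppose that the eigenvalues of $\tilde a$ lie in $[1/c_0,c_0]$ and that $|\tilde b|\le c_0$. Then $\psi(s_0,z_0)\le H\,\psi(s_0+1,z)$ whenever $|z-z_0|\le1$. The constant $H\ge1$ depends only on $c_0$ and the dimension.

Excursions between neighborhoods of equilibria, and their analysis by graphs, are due to Freidlin and Wentzell [FW]; see [Ki] for a discrete-time theory. From [DW] I take the ideas of sorting time by the last equilibrium visited and of slicing $A$ by the values of $f$. Exponential relaxation times like the one in Lemma 3 are classical; see [FW, Ch. 6] and [HS]. Lemma 3 uses Doeblin's argument, and (8) below is the usual Kac bound on a second moment. All the small noise estimates that we need are proved below.

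**Convention.** "For small $\varepsilon$" means below a threshold that may depend on the fixed data, including error tolerances and the closed set under discussion. It never depends on the time horizon or the starting point. The same applies to constants $C$, which are also independent of $\varepsilon$.

## 2. One excursion

We test whether $X$ is near an equilibrium only at multiples of a fixed time $S$. A path may then pass other equilibria between two tests, so no path has to be modified to avoid them.

**Lemma 1.** *Let $\gamma>0$. There are disjoint open balls $B_j$ centered at the $O_j$, with union $B$, and a time $S\ge1$, such that*
$$\tau=\min\{t\in\{S,2S,\dots\}:X_t\in B\}$$
*has the following properties. For each nonempty closed $F\subset M$ and small $\varepsilon$:*

*(a) $\mathbb E_x\tau\le C$ for all $x\in M$;*

*(b) $e^{-(V_{ij}+\gamma)/\varepsilon}\le\mathbb P_x(X_\tau\in B_j)\le e^{-(V_{ij}-\gamma)/\varepsilon}$ for $x\in B_i$ and $j\ne i$;*

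*(c) $\mathbb E_x\int_0^\tau1_F(X_t)\,dt\le e^{-(V(O_i,F)-\gamma)/\varepsilon}$ for $x\in B_i$.*

*Proof.* Choose a radius $\delta\le1$ such that the balls are disjoint and $\kappa\delta\le\gamma/3$. For each $i\ne j$, fix a path from $O_i$ to $O_j$ with action at most $V_{ij}+\gamma/3$. Let $S$ exceed all their durations by at least $1$.

From $x\in B_i$, go to $O_i$ along a shortest path, follow the chosen path, and rest at $O_j$ until time $S$. The action is at most $V_{ij}+2\gamma/3$. By (2), $\mathbb P_x(X_S\in B_j)\ge e^{-(V_{ij}+\gamma)/\varepsilon}$. This gives the lower bound in (b).

By (H2), each solution of $\dot x=b(x)$ lies in the open set $B$ at some positive multiple of $S$. By continuity of the flow and compactness of $M$, there is an $n$ such that every solution lies in $B$ at one of the times $S,\dots,nS$. The paths that avoid $B$ at these times form a closed set on which $I_{nS}$ does not vanish. Since level sets are compact, the infimum of $I_{nS}$ on this set is positive. So (1) and the Markov property give $c_1>0$ such that, for small $\varepsilon$,
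$$\sup_x\mathbb P_x(\tau>knS)\le e^{-kc_1/\varepsilon}\qquad(k\ge1).$$
This proves (a). It also gives a fixed multiple $S'$ of $S$ such that, for all $x$,
$$\mathbb P_x(\tau>S')\le e^{-\max V/\varepsilon},\qquad \mathbb E_x(\tau-S')^+\le Ce^{-\max V/\varepsilon}. \tag{3}$$

A path that starts in $\overline B_i$ and meets $F$ has action at least $V(O_i,F)-\gamma/3$. Hence (1) gives
$$\sup_{x\in B_i}\mathbb P_x(X\text{ meets }F\text{ by time }S')\le e^{-(V(O_i,F)-\gamma/2)/\varepsilon}. \tag{4}$$
Now (c) follows from (3), (4) and
$$\int_0^\tau1_F(X_t)\,dt\le S'\,1\{X\text{ meets }F\text{ by time }S'\}+(\tau-S')^+ .$$
The upper bound in (b) follows from (3) and (4) with $F=\overline B_j$, because $V(O_i,\overline B_j)\ge V_{ij}-\gamma/3$. ∎

## 3. The occupation estimate

Given $\eta>0$, apply Lemma 1 with $\gamma=\eta/(2l+2)$. For $X_0\in B$, let $0=\tau_0<\tau_1<\cdots$ be the multiples of $S$ at which $X$ lies in $B$. Label the time $s\in[\tau_k,\tau_{k+1})$ by $J_s=j$ if $X_{\tau_k}\in B_j$. For a time interval $\Theta$, put
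$$\Lambda_{j,F}(\Theta)=\int_\Theta1\{J_s=j,\ X_s\in F\}\,ds .$$

**Lemma 2.** *Let $F$ be nonempty and closed. For small $\varepsilon$ and all $j\in L$, $x\in B$, $t\ge1$,*
$$\mathbb E_x\Lambda_{j,F}[0,t]\le e^{(\eta-V(O_j,F))/\varepsilon}\Big(t\,e^{-u_j/\varepsilon}+1_{\{x\notin B_1\}}\,e^{d_j/\varepsilon}\Big).$$

*Proof.* The successive labels need not form a Markov chain, but their expected transition counts define a stochastic matrix. Fix $x$ and $t$, and let
$$n_{ij}=\sum_{k\ge0}\mathbb P_x(\tau_k<t,\ X_{\tau_k}\in B_i,\ X_{\tau_{k+1}}\in B_j),\qquad n_i=\sum_jn_{ij}\le2t .$$
Put $q_{ij}=n_{ij}/n_i$. If $n_i=0$, put $q_{ij}=\mathbb P_{O_i}(X_\tau\in B_j)$ instead. By the strong Markov property, $q_{ij}$ is an average of $\mathbb P_y(X_\tau\in B_j)$ over $y\in B_i$. So $Q=(q_{ij})$ is stochastic, and its off-diagonal entries obey the bounds of Lemma 1(b). There are at most $l^l$ graphs in $\mathcal G(K)$, each with fewer than $l$ arrows. Thus, for small $\varepsilon$,
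$$e^{-(W(K)+l\gamma)/\varepsilon}\le Z(K)\le e^{-(W(K)-l\gamma)/\varepsilon}. \tag{5}$$

Every excursion except the first begins where the previous one ended. Therefore
$$n_j\le1_{B_j}(x)+\sum_in_iq_{ij}.$$
Let $Q'$ be the restriction of $Q$ to $L\setminus\{1\}$, and let $G=(\mathrm{Id}-Q')^{-1}=\sum_{k\ge0}(Q')^k$. In the inequalities for $j\ne1$, move the terms with $i\ne1$ to the left and multiply by the nonnegative matrix $G$. This gives
$$n_j\le\sum_{i\ne1}1_{B_i}(x)\,G_{ij}+n_1\sum_{i\ne1}q_{1i}G_{ij}\qquad(j\ne1).$$

The entry $G_{ij}$ is the expected number of visits to $j$ before hitting $1$, for the $Q$-chain started at $i$. Hence $G_{ij}\le G_{jj}$. The matrix-tree theorem gives
$$G_{jj}=\frac{Z(1,j)}{Z(1)},\qquad \sum_{i\ne1}q_{1i}G_{ij}=\frac{Z(j)}{Z(1)} .$$
The first identity is Cramer's rule. The second is obtained by solving $\sum_iZ(i)q_{ij}=Z(j)$ for $(Z(j))_{j\ne1}$. By (5),
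$$n_j\le2e^{2l\gamma/\varepsilon}\Big(t\,e^{-u_j/\varepsilon}+1_{\{x\notin B_1\}}\,e^{d_j/\varepsilon}\Big).$$
This also holds for $j=1$, since $n_1\le2t$.

Finally, Lemma 1(c) and the strong Markov property give $\mathbb E_x\Lambda_{j,F}[0,t]\le n_j\,e^{-(V(O_j,F)-\gamma)/\varepsilon}$. The lemma follows from the choice of $\gamma$. ∎

## 4. Mixing

Let
$$\Delta(t)=\sup_{x,y,E}|P_t(x,E)-P_t(y,E)|,$$
where $E$ ranges over Borel sets. As for any Markov semigroup, $\Delta\le1$ and $\Delta(s+t)\le\Delta(s)\Delta(t)$.

**Lemma 3.** *Let $\eta>0$ and $\theta=e^{(w+\eta)/\varepsilon}$. For small $\varepsilon$,*
$$\int_\theta^\infty\Delta(s)\,ds\le e^{-1/\varepsilon^2}.$$

*Proof.* **Step 1: a minorization near $O_1$.** Fix a chart centered at $O_1$ and a continuous $\varphi\ge0$ on $M$. By Kolmogorov's backward equation, $\psi(s,z)=P_{\varepsilon s}\varphi(\varepsilon z)$ solves
$$\partial_s\psi=\tfrac12\sum a^{ik}(\varepsilon z)\,\partial_i\partial_k\psi+\sum b^i_\varepsilon(\varepsilon z)\,\partial_i\psi .$$
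Harnack's inequality therefore applies with a constant $H$ independent of $\varepsilon$.

Choose $\rho\in(0,1/2)$ so that $\rho\log H<\eta/3$ and the chart contains the ball of radius $2\rho$. Put $D=\{|x|<\rho\}$ and $n=\lceil\rho/\varepsilon\rceil$. For $x\in D$, apply Harnack's inequality in $n$ equal steps along the segment from $(1/\varepsilon-n,\,0)$ to $(1/\varepsilon,\,x/\varepsilon)$. This gives $P_{1-n\varepsilon}\varphi(O_1)\le H^nP_1\varphi(x)$. So, for small $\varepsilon$, the probability measure $\pi=P_{1-n\varepsilon}(O_1,\cdot)$ satisfies
$$P_1(x,\cdot)\ge e^{-\eta/(3\varepsilon)}\,\pi\qquad(x\in D). \tag{6}$$

**Step 2: the process spends most of its time in $D$.** Let $F=M\setminus D$. By (H3) and compactness,
$$u_*=\min_j\,[u_j+V(O_j,F)]>0.$$
Put $t=e^{(w+\eta/3)/\varepsilon}$ and use Lemma 2 with a tolerance $\eta'<\min(u_*,\eta/3)$. From any $x\in M$, wait until time $\tau$ and then sum the bound of Lemma 2 over $j$. For small $\varepsilon$ this gives
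$$\int_0^tP_s(x,F)\,ds\le C+l\,e^{\eta'/\varepsilon}\big(te^{-u_*/\varepsilon}+e^{w/\varepsilon}\big)<\frac t4 .$$

**Step 3: contraction.** Given $x,y\in M$, Step 2 provides $s\le t$ with $P_s(x,F)+P_s(y,F)\le1/2$. By (6), both $P_{s+1}(x,\cdot)$ and $P_{s+1}(y,\cdot)$ dominate $p\pi$, where $p=\frac12e^{-\eta/(3\varepsilon)}$. Total variation distance does not increase with time, so $\Delta(2t)\le1-p$.

Submultiplicativity now gives $\Delta(s)\le e^{1-ps/(2t)}$ for all $s\geq 0$. Hence
$$\int_\theta^\infty\Delta(s)\,ds\le\frac{2et}{p}\exp\Big(-\frac14e^{\eta/(3\varepsilon)}\Big)\le e^{-1/\varepsilon^2}$$
for small $\varepsilon$. ∎

## 5. Proof of Theorem B

Fix $\eta>0$. We prove the bounds with $6\eta$ in place of $\eta$, which suffices. Take the balls and labels of Section 3, and $\theta=e^{(w+\eta)/\varepsilon}$ as in Lemma 3. Let $N=B_1$, and let $\nu$ be concentrated on $N$. Write $\|g\|=\sup g\le e^{C/\varepsilon}$.

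Write $A$ as a finite union of nonempty compact sets $F$, on each of which $f$ oscillates by at most $\eta$. With $f_F=\max_Ff$, we have for every time interval $\Theta$
$$\int_\Theta g(X_s)\,ds\le e^{\eta/\varepsilon}\sum_{j,F}e^{-f_F/\varepsilon}\Lambda_{j,F}(\Theta). \tag{7}$$
The number of terms does not depend on $\varepsilon$. Evaluating at a minimizer of $V(O_j,\cdot)$ on $F$ shows that
$$f_F+V(O_j,F)\ge\alpha_j,\qquad 2f_F+V(O_j,F)\ge\beta_j .$$

### The bias

By (7) and Lemma 2 with $x\in B_1$,
$$\mathbb E_\nu\int_0^tg(X_s)\,ds\le Ct\,e^{-(m-2\eta)/\varepsilon}\qquad(t\ge1).$$
Invariance of $\mu$ gives $|\mathbb E_\nu g(X_s)-\mu(g)|\le\|g\|\Delta(s)$, which tends to $0$ as $s\to\infty$. Dividing by $t$ and letting $t\to\infty$ with $\varepsilon$ fixed, we get $\mu(g)\le Ce^{-(m-2\eta)/\varepsilon}$.

Now split the time axis at $\theta$ and use Lemma 3:
$$\begin{aligned}
T\,|\mathbb E_\nu\bar g_T-\mu(g)|
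&\le\mathbb E_\nu\int_0^\theta g(X_s)\,ds+\theta\mu(g)+\|g\|\int_\theta^\infty\Delta(s)\,ds\\
&\le Ce^{-(m-w-3\eta)/\varepsilon}+\|g\|\,e^{-1/\varepsilon^2}.
\end{aligned}$$
For small $\varepsilon$ this is at most $e^{-(m-w-6\eta)/\varepsilon}$.

### The variance

**Reduction to windows of length $\theta$.** We have
$$T^2\operatorname{Var}_\nu\bar g_T=\int_0^T\!\!\int_0^T\operatorname{Cov}_\nu\big(g(X_s),g(X_t)\big)\,ds\,dt .$$
The function $P_{|t-s|}g$ oscillates by at most $\|g\|\Delta(|t-s|)$. By the Markov property, the covariance is therefore at most $\|g\|^2\Delta(|t-s|)$. We use this bound when $|t-s|>\theta$. When $|t-s|\le\theta$, we bound the covariance by $\mathbb E_\nu[g(X_s)g(X_t)]$, which is valid because $g\ge0$.

Cut $[0,T]$ into consecutive intervals $\Theta_n$ of length $\theta$, the last possibly shorter, and put $Y_n=\int_{\Theta_n}g(X_s)\,ds$. Two times within distance $\theta$ lie in the same interval or in adjacent ones. Since $2Y_nY_{n+1}\le Y_n^2+Y_{n+1}^2$, Lemma 3 gives
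$$T^2\operatorname{Var}_\nu\bar g_T\le3\sum_n\mathbb E_\nu Y_n^2+2T\|g\|^2e^{-1/\varepsilon^2}.$$
By (7) and the Cauchy–Schwarz inequality,
$$Y_n^2\le Ce^{2\eta/\varepsilon}\sum_{j,F}e^{-2f_F/\varepsilon}\Lambda_{j,F}(\Theta_n)^2 .$$

**Second moments from first moments.** Fix $j$ and $F$, and write $\Lambda=\Lambda_{j,F}$ and $v=V(O_j,F)$. Let $\mathcal F_s$ be the history of $X$ up to time $s$.

Given $\mathcal F_s$, the expected wait until the next $\tau_k$ is at most $S+\sup_x\mathbb E_x\tau\le C$. From that time on, the labels depend only on the restarted path. So the strong Markov property gives
$$\mathbb E_\nu\big[\Lambda[s,s+\theta]\,\big|\,\mathcal F_s\big]\le C+\sup_{x\in B}\mathbb E_x\Lambda[0,\theta].$$
Expand $\Lambda(\Theta_n)^2$ as a double integral and order the two times. This gives
$$\begin{aligned}
\sum_n\mathbb E_\nu\Lambda(\Theta_n)^2
&\le2\,\mathbb E_\nu\int_0^T1\{J_s=j,\ X_s\in F\}\,\Lambda[s,s+\theta]\,ds\\
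&\le2\,\mathbb E_\nu\Lambda[0,T]\,\Big(C+\sup_{x\in B}\mathbb E_x\Lambda[0,\theta]\Big).
\end{aligned} \tag{8}$$
Apply Lemma 2 to both factors, recalling that $\nu$ is concentrated on $B_1$. The right side of (8) is at most
$$CT\,e^{3\eta/\varepsilon}\,e^{-(v+u_j)/\varepsilon}\Big(1+e^{-(v-d_j)/\varepsilon}+e^{-(v+u_j-w)/\varepsilon}\Big).$$

After multiplication by $e^{-2f_F/\varepsilon}$, the three terms have the decay exponents
$$\begin{aligned}
(2f_F+v)+u_j&\ \ge\ \beta_j+u_j,\\
2(f_F+v)+u_j-d_j&\ \ge\ 2\alpha_j+u_j-d_j,\\
2(f_F+v)+2u_j-w&\ \ge\ 2\alpha_j+2u_j-w .
\end{aligned}$$
Each is at least $R$. Summing over $j$ and $F$, we obtain
$$T\operatorname{Var}_\nu\bar g_T\le Ce^{-(R-5\eta)/\varepsilon}+2\|g\|^2e^{-1/\varepsilon^2}\le e^{-(R-6\eta)/\varepsilon}$$
for small $\varepsilon$. This proves Theorem B, and with it Theorem A. ∎

## References

[Da] M. V. Day, On the exponential exit law in the small parameter exit problem, *Stochastics* 8 (1983), 297–323.

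[DW] P. Dupuis and G.-J. Wu, Large deviation properties of the empirical measure of a metastable small noise diffusion, arXiv:2002.12722.

[DW2] P. Dupuis and G.-J. Wu, Analysis and optimization of certain parallel Monte Carlo methods in the low temperature limit, arXiv:2011.05423.

[FW] M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems*, 3rd ed., Springer, 2012.

[HS] C.-R. Hwang and S.-J. Sheu, Large-time behavior of perturbed diffusion Markov processes with applications to the second eigenvalue problem for Fokker–Planck operators and simulated annealing, *Acta Appl. Math.* 19 (1990), 253–295.

[Ki] Y. Kifer, A discrete-time version of the Wentzell–Freidlin theory, *Ann. Probab.* 18 (1990), 1676–1692.

[KS] N. V. Krylov and M. V. Safonov, A certain property of solutions of parabolic equations with measurable coefficients, *Math. USSR-Izv.* 16 (1981), 151–164.

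[PT] J. Pitman and W. Tang, Tree formulas, mean first passage times and Kemeny's constant of a Markov chain, *Bernoulli* 24 (2018), 1942–1972; arXiv:1603.09017.
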